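\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\Om{\Omega}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Critical points and one axis of symmetry]{On the number of critical points of solutions of semilinear equations in planar domains with one axis of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive solution of
\[\begin{cases}
-\Delta u=f(u)&\text{ in }\ \Om\\
u=0&\text{ on }\ \partial\Om
\end{cases}\]
has exactly one critical point, a non-degenerate maximum, if the smooth bounded domain $\Om\subset\R^2$ is convex in the two coordinate directions and symmetric with respect to just \emph{one} axis. The same holds in every bounded convex domain with an axis of symmetry. The function $f$ is locally Lipschitz and otherwise arbitrary, and $u$ need not be stable. So, in the plane, the uniqueness of the critical point needs only one of the two symmetries required by Gidas, Ni and Nirenberg. None of the three remaining geometric assumptions can be removed.
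\end{abstract}
\maketitle

\section{Introduction}
Let $\Om\subset\R^n$ be a bounded domain and let $f:[0,+\infty)\to\R$ be locally Lipschitz. It is an old problem to find conditions on the shape of $\Om$ which force the solutions of
\begin{equation}\label{i0}
\begin{cases}
-\Delta u=f(u)&\text{ in }\ \Om\\
u>0&\text{ in }\ \Om\\
u=0&\text{ on }\ \partial\Om
\end{cases}
\end{equation}
to have a single critical point. By a solution we mean a function $u\in C^2(\Om)\cap C(\overline\Om)$ with bounded gradient. By the usual barriers and interior estimates, the bound on the gradient is automatic if $\Om$ satisfies a uniform exterior ball condition, in particular if it is smooth or convex.

We recall the results closest to ours. For some special nonlinearities the uniqueness of the critical point in convex domains comes from a concavity property of $u$. This is the case for the torsion function (Makar-Limanov \cite{ml}) and for the first eigenfunction (Brascamp and Lieb \cite{bl}). For $f(u)=u^p$, $p>1$, in the plane, Lin \cite{lin} treated least energy solutions. Very recently Bartolucci, Cosentino, Dutta and Thizy \cite{bcdt} and Chen, Luo, Peng, Zhong and Zhou \cite{clpzz} showed that there are no other solutions.

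For an arbitrary $f$ the basic result comes from the method of moving planes. A domain is called convex in a direction if it meets every line with that direction in a connected set.

\begin{theorem*}[\bf Gidas, Ni, Nirenberg \cite{gnn}; Berestycki, Nirenberg \cite{bn}]
If $\Om$ is convex in the direction $x_1$ and symmetric with respect to $\{x_1=0\}$, then every solution of \eqref{i0} is even in $x_1$ and satisfies $\frac{\partial u}{\partial x_1}<0$ for $x_1>0$.
\end{theorem*}

If these assumptions hold for \emph{all} the coordinates, the origin is the only critical point. When one symmetry is missing, the theorem confines the critical points to a line but does not bound their number. The other general result replaces symmetry by an assumption on the solution. Recall that $u$ is semi-stable if the first Dirichlet eigenvalue of $-\Delta-f'(u)$ is nonnegative.

\begin{theorem*}[\bf Cabr\'e, Chanillo \cite{cc}]
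Let $\Om\subset\R^2$ be smooth and convex, with boundary of positive curvature, and let $f\ge0$ be smooth. Then a semi-stable solution of \eqref{i0} has exactly one critical point, and it is non-degenerate.
\end{theorem*}

The curvature is allowed to vanish in \cite{dgm}, and small perturbations of convex domains are studied in \cite{bdg}. For general $f$ one cannot argue through the convexity of the superlevel sets. It fails in convex planar domains, as shown by Hamel, Nadirashvili and Sire \cite{hns}, and it fails even for stable solutions, as shown by Zhang \cite{z}. Moreover, very little negative curvature is enough to produce many critical points.

\begin{theorem*}[\bf Gladiali, Grossi \cite{gg}]
For every $k\ge2$ there are smooth bounded starshaped planar domains in which the solution of \eqref{i0} with $f\equiv1$ has at least $k$ maximum points. The curvature of their boundary has just two zeros, and its minimum can be taken arbitrarily close to $0$.
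\end{theorem*}

It is stressed in \cite{gg} that the symmetry in the Gidas--Ni--Nirenberg theorem is a very hard assumption to remove. As far as we know, no result covering all nonlinearities and all solutions was available with fewer than $n$ symmetries. We are led to two questions, the second of which is raised in \cite{gg}.

\vskip0.2cm
\noindent{\bf Question 1}: {\em Are all the symmetries needed to get a unique critical point for every $f$ and every solution?}

\vskip0.2cm
\noindent{\bf Question 2}: {\em What can be said about the number of critical points in a planar domain which is not convex?}
\vskip0.2cm

In high dimension no symmetry can be dropped. For $n\ge8$ Wang, Wei, Wu and Yang \cite[Theorem 1.2 and Section 4]{wwwy} construct stable solutions with any number of maxima in uniformly convex domains which are symmetric with respect to $n-1$ coordinate hyperplanes. We show that the plane behaves differently. Consider the following assumptions on a bounded domain $\Om\subset\R^2$:
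\begin{itemize}
\item $\Om$ is symmetric with respect to the axis $\{x=0\}$. \hfill$(H1)$
\item $\Om$ is convex in the direction $x$. \hfill$(H2)$
\item $\Om$ is convex in the direction $y$. \hfill$(H3)$
\end{itemize}

\begin{theorem}\label{i1}
Assume $(H1)$--$(H3)$, let $f$ be any locally Lipschitz function and let $u$ be any solution of \eqref{i0}. Then
\begin{itemize}
\item $u$ has exactly one critical point in $\Om$. \hfill$(P1)$
\item This point is a non-degenerate maximum. \hfill$(P2)$
\item For $0<s<\max u$ the level set $\{u=s\}$ is a $C^2$ Jordan curve. \hfill$(P3)$
\end{itemize}
In particular this holds in every bounded convex planar domain with an axis of symmetry.
\end{theorem}

There is no assumption on the sign, the growth or the convexity of $f$, nor on the Morse index of $u$. For instance, the equations $-\Delta u=\lambda e^u$, $-\e^2\Delta u+u=u^p$ and $-\Delta u=\lambda u(u-a)(1-u)$ have no positive solution with two peaks in these domains, for any value of the parameters.

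Under $(H1)$ and $(H2)$ the domain has the form $\{|x|<R(y)\}$, and $(H3)$ says that $R$ is first nondecreasing and then nonincreasing, that is, $\Om$ has no neck. The curvature of $\partial\Om$ may be arbitrarily negative on any number of arcs. So, for Question 2, in this class of domains a second critical point always requires a neck. The geometric assumptions are sharp in the following sense.

\begin{theorem}\label{i2}
Let $k\ge2$ and choose any two of $(H1)$, $(H2)$, $(H3)$. There is a smooth bounded domain satisfying them in which the solution of \eqref{i0} with $f\equiv1$ has at least $k$ maximum points.
\end{theorem}

Theorem \ref{i2} is a simple consequence of the construction in \cite{gg}. We do not settle here the case of convex planar domains without any symmetry, nor the starlikeness of the superlevel sets.

Let us describe the proof of Theorem \ref{i1}. We write gradients as complex numbers. To a critical point which is not a non-degenerate maximum we associate a function $E$ such that, up to a term with a favourable sign,
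\[
\nabla E=\tfrac12V^2,\qquad V=\nabla u+Q(u),
\]
where $-Q$ is the slope of a one-dimensional solution. The point is that $\nabla E$ is a \emph{square}. A level curve of $E$ is simple, so the total rotation of its tangent is under control, and this determines which of the two square roots of $2\nabla E$ equals $V$ at its endpoints. We follow a level curve from the critical point towards $\partial\Om$, in both directions. The information on $V$ then says that the domain is narrowing at the lower endpoint and widening at the upper one. This is a neck.

Some ingredients are classical. The function $E$ contains a potential of the stress-energy tensor, related to the Hamiltonian identities of Gui \cite{gui} and to the Airy function used by Smyrnelis \cite{sm}. Comparing $|\nabla u|$ with one-dimensional solutions is the idea behind Modica's estimate \cite{mo}, and completing the square with a field of extremals goes back to Weierstrass and Hilbert. The rotation of the tangent is controlled by the secant argument of H.~Hopf \cite{ho}. A different winding number argument, for the Hessian of solutions of $-\Delta u=u^p$, is used in \cite{bcdt}.

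\section{The function $E(x,y)$}
In this section we assume only $(H1)$ and $(H2)$. We identify $\R^2$ with $\C$ and write $\nabla w=w_x+iw_y$. A dot denotes the scalar product, $z\cdot\zeta=\mathrm{Re}(z\bar\zeta)$, and all other products are complex products. We set $\Om^+=\Om\cap\{x>0\}$.

Let $\Lambda$ be a Lipschitz constant of $f$ on $[0,\max u]$. Then $u\in W^{3,s}_{loc}(\Om)$ for all $s<\infty$, and $|\Delta u_x|\le\Lambda|u_x|$, $|\Delta u_y|\le\Lambda|u_y|$ a.e. By the moving planes theorem recalled above and Hopf's lemma, $u$ is even in $x$ and
\begin{equation}\label{b1}
u_x<0\ \text{ in }\Om^+,\qquad u_{xx}<0,\quad u_{xy}=0\ \text{ on }\Om\cap\{x=0\}.
\end{equation}
So every critical point lies on the axis, and it is a non-degenerate maximum unless $u_{yy}\ge0$ there. Suppose that this last case occurs. After a vertical translation,
\begin{equation}\label{b2}
\nabla u(0)=0,\qquad u_{yy}(0)\ge0 .
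\end{equation}
Set
\[
c=u(0),\qquad A=-u_{xx}(0)=f(c)+u_{yy}(0)>0,\qquad F(s)=\int_0^sf(t)\,dt .
\]
For $0\le s\le c$ define
\[
T(s)=\max_{[s,c]}F,\qquad Q(s)=\sqrt{2\big(T(s)-F(s)\big)},
\]
and let $T(s)=F(c)$, $Q(s)=0$ for $s>c$. The function $Q$ is continuous. The function $T$ is Lipschitz, nonincreasing, and locally constant on the open set $\{Q>0\}$. Hence
\begin{equation}\label{b3}
T'\le0\quad\text{and}\quad T'Q=0\quad\text{a.e.}
\end{equation}
Next let
\[
G(x,y)=\int_0^x\Big(F(u)+\frac{u_y^2-u_x^2}2\Big)(t,y)\,dt .
\]
By the equation, the $y$-derivative of the integrand is $-(u_xu_y)_x$. Since $u_x(0,y)=0$ we get $G_y=-u_xu_y$, and therefore
\begin{equation}\label{b4}
\nabla G=F(u)-\tfrac12(\nabla u)^2 .
\end{equation}
The two objects on which the proof is based are
\begin{equation}\label{b5}
\boxed{E=x\,T(u)-\int_u^cQ(s)\,ds-G,\qquad V=\nabla u+Q(u).}
\end{equation}
The function $V$ is continuous and $E$ is locally Lipschitz in $\Om$. Moreover $E(0)=0$ and $E\le0$ on the axis.

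\begin{lemma}\label{l1}
The following properties hold.\\
i) Almost everywhere in $\Om^+$,
\begin{equation}\label{b6}
\nabla E=\begin{cases}\frac12V^2+xT'(u)\nabla u&\text{ where }u<c,\\[2pt]
\frac12V^2+F(c)-F(u)&\text{ where }u>c.\end{cases}
\end{equation}
ii) $\nabla E\cdot V^2\ge\frac12|V|^4$ almost everywhere in $\Om^+\cap\{u<c\}$.\\
iii) The set $\{E(z):z\in\Om^+,\ V(z)=0\}$ has measure zero.
\end{lemma}
\begin{proof}
Since $\nabla u\ne0$ in $\Om^+$, the chain rule for $T(u)$ holds a.e. there. By \eqref{b4},
\[
\nabla E=T(u)-F(u)+Q(u)\nabla u+\tfrac12(\nabla u)^2+xT'(u)\nabla u ,
\]
which gives i). Where $T'(u)\neq0$ we have $V=\nabla u$ by \eqref{b3}, so that
\[
xT'(u)\,\nabla u\cdot V^2=xT'(u)|\nabla u|^2u_x\ge0 .
\]
This proves ii). Finally, at a zero of $V$ in $\Om^+$ we have $Q(u)=-u_x>0$. In the open set $\{Q(u)>0\}$ the function $T(u)$ is locally constant, $E$ is of class $C^2$ and $\nabla E=\frac12V^2$. So iii) follows from Sard's theorem.
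\end{proof}

The next lemma is the only place where the inequality in \eqref{b2} is used.

\begin{lemma}\label{l2}
There are $\vartheta\in(-\frac\pi2,\frac\pi2)$ and $r_0>0$ such that on the segment $\sigma=\{re^{i\vartheta}:0<r\le r_0\}\subset\Om^+$ we have $\frac c2<u<c$ and
\begin{equation}\label{b7}
-V=|V|e^{i\beta}\neq0\qquad\text{with }\ |2\beta-\vartheta|<\frac\pi2 .
\end{equation}
Near each point of $\sigma$ the function $\nabla E\cdot e^{i\vartheta}$ is a.e. larger than a positive constant. In particular $E$ increases strictly along $\sigma$, from $0$ to a value $\e_0>0$.
\end{lemma}
\begin{proof}
It is enough to find $\vartheta$ such that, at $z=re^{i\vartheta}$,
\begin{equation}\label{b8}
\nabla u\cdot e^{i\vartheta}<0\ \text{ and }\ V\ne0\ \text{ for small }r>0,\qquad -\frac V{|V|}\to e^{i\vartheta}\ \text{ as }r\to0.
\end{equation}
Indeed \eqref{b7} then holds for small $r_0$, with $\beta$ close to $\vartheta$. By \eqref{b3} and \eqref{b6} we have $\nabla E\cdot e^{i\vartheta}\ge\frac12V^2\cdot e^{i\vartheta}$ a.e. near $\sigma$, and $V^2\cdot e^{i\vartheta}=|V|^2\cos(2\beta-\vartheta)>0$ on $\sigma$.

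\vskip0.2cm\noindent{\bf Case 1: $u_{yy}(0)>0$.}
Take $\vartheta=0$. On $\{y=0\}$, as $x\to0^+$,
\[
\nabla u=-Ax+o(x),\qquad c-u=\tfrac12Ax^2+o(x^2).
\]
Let $B=\max\{f(c),0\}$, so that $B<A$. Since $T(s)-F(s)=B(c-s)+o(c-s)$ as $s\to c^-$, we have $Q(u)=\sqrt{AB}\,x+o(x)$. Then $-V=(A-\sqrt{AB})x+o(x)$, and \eqref{b8} follows.

\vskip0.2cm\noindent{\bf Case 2: $u_{yy}(0)=0$.}
Now $f(c)=A>0$, so $T=F(c)$ near $c$. Let $U(x)$ solve $U''+f(U)=0$, $U(0)=c$, $U'(0)=0$. It is even, and $U'=-Q(U)$ for small $x>0$. Near the origin the function $w=u-U$ satisfies $|\Delta w|\le\Lambda|w|$, and it vanishes at $0$ with its first and second derivatives. It does not vanish identically near $0$. Otherwise $u_y\equiv0$ in $\Om$ by unique continuation, contradicting the boundary condition. By the theorem of Hartman and Wintner \cite{hw} on such differential inequalities,
\[
w=H+o(r^m),\qquad\nabla w=\nabla H+o(r^{m-1}),
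\]
where $H\not\equiv0$ is a homogeneous harmonic polynomial. Its degree $m$ is at least $3$ and it is even in $x$. So, in polar coordinates, $H=Cr^m\cos\big(m(\varphi-\frac\pi2)\big)$ with $C\neq0$.

For $|\varphi|<\frac\pi2$ write $H/x=r^{m-1}g(\varphi)$. The function $g$ has $m\ge3$ zeros in $(-\frac\pi2,\frac\pi2)$, all simple, so it is negative between two consecutive ones. Hence there is $\vartheta$ with $g(\vartheta)<0$ and $g'(\vartheta)=0$.

On the ray $\varphi=\vartheta$ we have $\nabla u\cdot e^{i\vartheta}=-Ar\cos^2\vartheta+o(r)<0$. Both $Q(u)$ and $Q(U)$ equal $Ax(1+o(1))$ there, and
\[
Q(u)^2-Q(U)^2=2\big(F(U)-F(u)\big)=-2Aw(1+o(1)).
\]
Thus $Q(u)-Q(U)=-\frac wx(1+o(1))$, and
\begin{align*}
V&=\nabla w+Q(u)-Q(U)=x\nabla\Big(\frac Hx\Big)+o(r^{m-1})\\
&=(m-1)g(\vartheta)\cos\vartheta\;r^{m-1}e^{i\vartheta}+o(r^{m-1}).
\end{align*}
Since $g(\vartheta)<0$, this gives \eqref{b8}.
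\end{proof}

\section{Proof of Theorem \ref{i1}}
For $\delta>0$ let $\Gamma_\delta=\{z\in\Om^+:u(z)=\delta\}$, with arc length $d\ell$. By \eqref{b1} it is a $C^2$ graph $x=X(y)$ over an open subset of $\R$, and $X'$ has the sign of $u_y$. The following result says that, under \eqref{b2}, all the low superlevel sets have a neck, in a way which is uniform in $\delta$.

\begin{theorem}\label{t3}
Assume $(H1)$, $(H2)$ and \eqref{b2}, and let $\e_0$ be as in Lemma \ref{l2}. Then for every $\delta\in(0,\frac c2)$ and every $y_0\in\R$,
\begin{equation}\label{c1}
\int_{\Gamma_\delta}|\nabla u|\,\big(\sgn(y-y_0)\,u_y\big)^+\,d\ell\ \ge\ 2\e_0 .
\end{equation}
\end{theorem}
\begin{proof}
On $\Gamma_\delta$ write
\[
\nabla u=-q\nu,\qquad q>0,\quad\nu=e^{i\theta},\quad|\theta|<\frac\pi2,
\]
and set $Q_\delta=Q(\delta)$. Then $-V=q\nu-Q_\delta$. Since $u$ is constant on $\Gamma_\delta$, the restriction of $E$ to $\Gamma_\delta$ is $C^1$. By \eqref{b4} its derivative in the tangent direction $i\nu$ is
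\begin{equation}\label{c2}
\frac{dE}{d\ell}=\frac12V^2\cdot(i\nu)=\frac12\,\mathrm{Im}(V^2\bar\nu)=\frac12(q^2-Q_\delta^2)\sin\theta .
\end{equation}
Fix $\e\in(0,\e_0)$ which is not a critical value of $E|_{\Gamma_\delta}$ and does not belong to the set in Lemma \ref{l1} iii). Almost every $\e\in(0,\e_0)$ has these properties. Let $z_0$ be the point of $\sigma$ where $E=\e$.

\vskip0.2cm\noindent{\bf Step 1: the curve $L$.}
Let
\[
\Theta=\min\{E-\e,\,c-u\},\qquad Z=\{z\in\Om^+:\Theta(z)=0\}.
\]
We say that $d\in\C$ is an \emph{ascent vector} at $z$ if $\nabla\Theta\cdot d$ is a.e. larger than a positive constant near $z$. The ascent vectors at $z$ form a convex cone. We claim that $V(z)^2$ is an ascent vector at every $z\in Z$; in particular $V\ne0$ on $Z$.

If $u(z)<c$, then $\Theta=E-\e$ near $z$, and $V(z)\ne0$ by the choice of $\e$. The claim follows from Lemma \ref{l1} ii), because $V$ is continuous and $\nabla E$ is locally bounded. If $u(z)=c$, then $V(z)=\nabla u(z)\ne0$. By Lemma \ref{l1} i) and ii), $\nabla E\cdot V(z)^2$ has a positive lower bound near $z$. The same is true for $\nabla(c-u)\cdot V(z)^2$, whose value at $z$ is $-|\nabla u|^2u_x>0$. Since $\nabla\Theta$ is a.e. one of these two gradients, the claim is proved.

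If $d$ is an ascent vector at $z\in Z$, then near $z$ the Lipschitz function $\Theta$ increases at a definite rate in the direction $d$. So $Z$ is locally a Lipschitz graph over the line orthogonal to $d$. We orient $Z$ so that $\{\Theta>0\}$ is on its right. Then there is $\kappa>0$ such that
\begin{equation}\label{c3}
(\zeta'-\zeta)\cdot(id)\ge\kappa|\zeta'-\zeta|
\end{equation}
whenever $\zeta$ precedes $\zeta'$ on a small arc of $Z$ around $z$. In particular $Z$ is an oriented one-dimensional manifold, closed in $\Om^+$. Let $L$ be its component through $z_0$.

\vskip0.2cm\noindent{\bf Step 2: both halves of $L$ reach $\Gamma_\delta$.}
Suppose that $L$ is a closed curve, with an oriented one-to-one parametrization $\gamma:\R/\mathbb Z\to L$. The winding number around $0$ of the loop
\[
t\mapsto\gamma(t+h)-\gamma(t)
\]
does not depend on $h\in(0,1)$. For $h=\frac12$ the loop changes sign under $t\mapsto t+\frac12$, so this number is odd. For small $h$, by \eqref{c3} and compactness, the loop makes an acute angle with $iV(\gamma(t))^2$ for every $t$. So its winding number is twice that of $V(\gamma(t))$, a contradiction.

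Thus $L$ is an open arc, and each of its two halves leaves every compact subset of $\Om^+$. The set $Z\cap\{u\ge\delta\}$ is compact, because $\Theta\le-\e$ on the axis. Since $u(z_0)>\delta$, following $L$ forwards from $z_0$ we reach $\Gamma_\delta$ at a first point $z_+$. Following it backwards we reach $\Gamma_\delta$ at a first point $z_-$. We have $E(z_\pm)=\e$, and $\Theta=E-\e$ near $z_\pm$.

Let now $q,\nu,\theta$ be evaluated at $z_+$. The last term of \eqref{c2} is not zero. By \eqref{b6} it is the essential limit of $\nabla E\cdot(i\nu)$ at $z_+$, since $T'$ is bounded and $\nabla u(z_+)\cdot(i\nu)=0$. If it were positive, \eqref{c3} with $d=i\nu$ would show that $u$ is increasing along $L$ near $z_+$. This is impossible because $u>\delta$ just before $z_+$. Hence
\begin{equation}\label{c4}
(q^2-Q_\delta^2)\sin\theta<0\quad\text{at }z_+,
\end{equation}
and $-i\nu$ is an ascent vector at $z_+$.

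\vskip0.2cm\noindent{\bf Step 3: the rotation of $V$.}
Let $\beta$ be the continuous argument of $-V$ along $L$ whose value at $z_0$ is given by \eqref{b7}. We want to prove that
\begin{equation}\label{c5}
\Big|\frac\pi2+2\beta(z_+)-\theta\Big|\le\pi .
\end{equation}
Let $\gamma:\R\to\C$ be the curve which runs along the negative real axis up to $0$, then along $\sigma$ up to $z_0$, then along $L$ up to $z_+$, and finally along the horizontal half-line $z_++[0,+\infty)$. It is one-to-one. Indeed $\Theta<0$ on $\sigma$ before $z_0$, and the points of the last half-line other than $z_+$ either satisfy $u<\delta$ or lie outside $\Om$.

Following \cite{ho}, let $\alpha(t,t')$ be the continuous argument of $\gamma(t')-\gamma(t)$ on the half-plane $\{t<t'\}$ which vanishes when both points are on the first half-line. The real part of $\gamma(t')-\gamma(t)$ is positive if $t$ is very negative or $t'$ is very large, and these pairs form a connected set. So $|\alpha|<\frac\pi2$ on this set. It follows that $\alpha=0$ also when both points are on the last half-line.

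We say that $\psi\in\R$ is an \emph{angle} of $\gamma$ at $t_0$ if $\cos(\alpha(t,t')-\psi)$ has a positive lower bound for $t<t'$ near $t_0$. We call it \emph{principal} if also $|\alpha(t,t')-\psi|<\frac\pi2$ for these pairs. If $\psi$ is an angle, exactly one of the numbers $\psi+2\pi j$, $j\in\mathbb Z$, is principal, and $j$ does not change under small variations of $t_0$ and $\psi$. Consequently:
\begin{itemize}
\item[(a)] an angle which depends continuously on $t_0$ in an interval is principal either everywhere or nowhere in that interval;
\item[(b)] if $\psi$ is principal at $t_0$, another angle $\psi'$ at $t_0$ is principal if and only if $|\psi-\psi'|<\pi$.
\end{itemize}
The number $0$ is an angle at all the points before $z_0$, and it is principal by (a). By Lemma \ref{l2}, $e^{i\vartheta}$ is an ascent vector at $z_0$. So, by \eqref{c3}, for small $\eta>0$ the number $\psi_0=\vartheta+\frac\pi2-\eta$ is an angle at $z_0$ and at nearby points. (A chord across the corner is the sum of a chord of $\sigma$ and a chord of $L$.) Since $|\psi_0|<\pi$, it is principal by (b) and (a).

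By Step 1, $\frac\pi2+2\beta$ is an angle at all the points strictly between $z_0$ and $z_+$. Near $z_0$ it differs from $\psi_0$ by $|2\beta-\vartheta+\eta|<\pi$. Hence it is principal at all these points.

At the other end, $\theta$ is an angle on the last half-line, where it is principal because $\alpha=0$ and $|\theta|<\frac\pi2$. By \eqref{c3} with $d=-i\nu$, it is an angle also at $z_+$ and just before $z_+$, and it is principal there by (a). Applying (b) just before $z_+$ we get \eqref{c5}.

\vskip0.2cm\noindent{\bf Step 4: the neck.}
By \eqref{c2} and \eqref{c4}, at $z_+$ we have
\[
|V|^2\sin(2\beta-\theta)=\mathrm{Im}(V^2\bar\nu)<0 .
\]
By \eqref{c5}, $2\beta-\theta\in[-\frac{3\pi}2,\frac\pi2]$. Therefore $2\beta-\theta\in(-\pi,0)$, and
\[
0<|V|\cos\Big(\beta-\frac\theta2\Big)=\mathrm{Re}\Big((qe^{i\theta}-Q_\delta)e^{-i\theta/2}\Big)=(q-Q_\delta)\cos\frac\theta2 .
\]
So $q>Q_\delta$, and \eqref{c4} gives $u_y=-q\sin\theta>0$ at $z_+$.

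Replacing $u(x,y)$ by $u(x,-y)$ reflects $E$ and $L$, changes the signs of $\vartheta$ and $\beta$, and reverses the orientation of $L$. So the same argument applies to $z_-$, and we obtain
\begin{equation}\label{c6}
|\nabla u(z_\pm)|>Q_\delta,\qquad u_y(z_+)>0>u_y(z_-).
\end{equation}

We also claim that
\begin{equation}\label{c7}
\mathrm{Im}\,z_-<\mathrm{Im}\,z_+ .
\end{equation}
The two ordinates are different, since $z_+\ne z_-$ and $\Gamma_\delta$ is a graph. By the Jordan curve theorem, the curve $\gamma$ of Step 3 divides the plane into an upper and a lower region, and the lower one is on the right of the segment $[0,z_0]$. Consider the path which follows $L$ backwards from $z_0$ to $z_-$ and continues along $z_-+[0,+\infty)$. It meets $\gamma$ only at $z_0$. By \eqref{c3} with $d=e^{i\vartheta}$, it starts in the open half-plane on the right of the line containing $\sigma$, while near $z_0$ the curve $\gamma$ does not enter this half-plane. So the path lies in the lower region, and this gives \eqref{c7}.

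\vskip0.2cm\noindent{\bf Step 5: conclusion.}
Let
\[
W=\{z\in\Gamma_\delta:\ |\nabla u|>Q_\delta,\ (y-y_0)u_y>0\}.
\]
By \eqref{c7}, either $\mathrm{Im}\,z_+>y_0$ or $\mathrm{Im}\,z_-<y_0$. By \eqref{c6}, at least one of the points $z_\pm$ belongs to $W$. Hence $E(W)$ contains almost every $\e\in(0,\e_0)$, and by \eqref{c2}
\[
\e_0\le\int_W\Big|\frac{dE}{d\ell}\Big|\,d\ell\le\frac12\int_Wq^2|\sin\theta|\,d\ell=\frac12\int_W|\nabla u|\,|u_y|\,d\ell .
\]
This implies \eqref{c1}.
\end{proof}

Next we show that $(H3)$ makes the integral in \eqref{c1} small. No regularity of $\partial\Om$ is needed.

\begin{lemma}\label{l3}
Assume $(H1)$--$(H3)$. For every $\eta>0$ there is $y_0\in\R$ such that
\[
\liminf_{\delta\to0}\int_{\Gamma_\delta}|\nabla u|\,\big(\sgn(y-y_0)\,u_y\big)^+\,d\ell\le\eta .
\]
\end{lemma}
\begin{proof}
Let $M=\sup|\nabla u|$. Extended by zero, $u$ is $M$-Lipschitz in $\R^2$. Let $\bar x$ be the maximum of $x$ on $\overline\Om$. Let $a=(\bar x,y_a)$ and $b=(\bar x,y_b)$ be the lowest and the highest point of $\overline\Om\cap\{x=\bar x\}$; they may coincide. By $(H1)$--$(H3)$,
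\begin{equation}\label{c8}
[0,\bar x)\times(y_a,y_b)\subset\Om .
\end{equation}
Given $\rho\in(0,1)$, set $D_\rho=B_\rho(a)\cup B_\rho(b)$. By compactness there is $x_0\in(0,\bar x)$ such that all the points of $\overline\Om\setminus D_\rho$ with $x\ge x_0$ satisfy $y_a<y<y_b$. Choose $y_0$ with $(x_0,y_0)\in\Om$, and set $\omega=\big(\sgn(y-y_0)u_y\big)^+$.

\vskip0.2cm\noindent{\bf Step 1:} We show that $\omega(z)\to0$ as $z\to z_*$, for every $z_*=(x_*,y_*)\in\partial\Om\setminus D_\rho$ with $x_*\ge0$.

If $x_*<x_0$, then $(x,y_0)\in\Om$ for $x$ near $x_*$, and so $y_*\ne y_0$. Suppose that $y_*>y_0$, the other case being symmetric. By $(H3)$ there is a disc $B$ centered at $z_*$ such that, for all small $h>0$,
\begin{equation}\label{c9}
z\in B,\quad z+ih\in\Om\quad\Longrightarrow\quad z\in\Om .
\end{equation}
If $x_*\ge x_0$, then by \eqref{c8} the domain coincides near $z_*$ with $\{x<\bar x\}$, and \eqref{c9} holds for small $h$ of both signs. So it is enough to deduce from \eqref{c9}, with $h>0$, that $\limsup_{z\to z_*}u_y\le0$.

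Let $v_h(z)=\frac{u(z+ih)-u(z)}h\le M$. In the open set $D=B\cap\{v_h>0\}$ both $z$ and $z+ih$ belong to $\Om$, so $\Delta v_h\ge-\Lambda M$ in $D$. The half-line $z_*+[0,+\infty)$ does not meet $\Om$. Writing $z=z_*+re^{i\varphi}$ with $0\le\varphi\le2\pi$, consider the continuous function
\[
\phi=Kr^{1/4}\cos\frac{\varphi-\pi}4-\frac{\Lambda M}4r^2 .
\]
It satisfies $\Delta\phi=-\Lambda M$ off that half-line. For a large $K$, independent of $h$, we have $\phi\ge0$ in $B$ and $\phi\ge M$ on $\partial B$. Then $v_h\le\phi$ on $\partial D$, hence in $D$ by the maximum principle, hence in $B$. Letting $h\to0$ we get $u_y\le K|z-z_*|^{1/4}$ in $B\cap\Om$.

\vskip0.2cm\noindent{\bf Step 2: conclusion.}
Since $u>0$ in $\Om$, the curves $\Gamma_\delta$ approach $\partial\Om$ as $\delta\to0$. By Step 1 and compactness, $\omega\to0$ uniformly on $\Gamma_\delta\setminus D_\rho$.

Let $\delta$ be a regular value of $u$, as almost every $\delta$ is. For any Lipschitz function $\chi\ge0$ the divergence theorem gives
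\[
\int_{\Gamma_\delta}|\nabla u|\chi\,d\ell\le\int_{\{u=\delta\}}|\nabla u|\chi\,d\ell=\int_{\{u>\delta\}}\big(f(u)\chi-\nabla u\cdot\nabla\chi\big).
\]
Taking $\chi=1$ and then $\chi=\big(1-\rho^{-1}\mathrm{dist}(\cdot,D_\rho)\big)^+$, we find
\[
\int_{\Gamma_\delta}|\nabla u|\,d\ell\le C,\qquad\int_{\Gamma_\delta\cap D_\rho}|\nabla u|\,d\ell\le C\rho,
\]
with $C$ independent of $\delta$ and $\rho$. Hence $\int_{\Gamma_\delta}|\nabla u|\,\omega\,d\ell\le CM\rho+o(1)$ as $\delta\to0$ through regular values. The claim follows if $CM\rho\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i1}]
By \eqref{b1} all the critical points lie on the axis. If $u_{yy}\ge0$ at one of them, Theorem \ref{t3} contradicts Lemma \ref{l3} with $\eta=\e_0$. So $u_{yy}<0$ at every critical point, and by \eqref{b1} the Hessian is negative definite there. This is $(P2)$.

The function $y\mapsto u(0,y)$ is positive on an interval and vanishes at its endpoints, and all its critical points are strict local maxima. Hence it has exactly one critical point, which gives $(P1)$.

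Finally, let $0<s<\max u$. The set $\{u>s\}$ meets the axis in an interval, and its nonempty horizontal sections are intervals centered on the axis. So it is contractible. By $(P1)$, $s$ is a regular value of $u$, and $(P3)$ follows.
\end{proof}

\section{More general domains}
In this section we show that Theorem \ref{i1} fails if any one of $(H1)$--$(H3)$ is dropped. Given $k\ge2$, real numbers $x_1<\dots<x_{2k}$ and $\tau\in\{0,1\}$, let
\[
p(z)=-\prod_{j=1}^{2k}(z-x_j),\qquad
u_{\e,\tau}=\frac{1-y^2}2+\tau\e(y^3-3x^2y)+\e^{3/2}\,\mathrm{Re}\,p(x+iy).
\]
These functions solve $-\Delta u=1$. Let $\Om_{\e,\tau}$ be the component of $\{u_{\e,\tau}>0\}$ which, for small $\e$, contains $[x_1,x_{2k}]\times\{0\}$. The case $\tau=1$ is the example of Gladiali and Grossi. They prove in \cite{gg} that, for small $\e$, the domain $\Om_{\e,1}$ is smooth and bounded and $u_{\e,1}$ has at least $k$ maximum points in it.

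\begin{lemma}\label{l4}
Fix a direction which is not horizontal. For small $\e$ the domain $\Om_{\e,\tau}$ is bounded and convex in that direction.
\end{lemma}
\begin{proof}
Let $x_\e=(3\e^{-3/2})^{1/(2k)}$ and $R_\e=[-x_\e,x_\e]\times[-2,2]$. Since $k\ge2$ we have $\e x_\e^2\to0$, so the cubic term tends to $0$ uniformly in $R_\e$. The function $\mathrm{Re}\,p$ is bounded from above for $|y|\le2$, and $\e^{3/2}\mathrm{Re}\,p\to-3$ on the vertical sides of $R_\e$. Hence $u_{\e,\tau}<0$ on $\partial R_\e$ and $\Om_{\e,\tau}\subset R_\e$.

In $R_\e$ the Hessian of $u_{\e,\tau}$ differs from that of $\frac{1-y^2}2$ by $O(\e x_\e+\e^{3/2}x_\e^{2k-2})=o(1)$. So $u_{\e,\tau}$ is strictly concave on all the segments of $R_\e$ with the given direction, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i2}]
By Lemma \ref{l4} the domain $\Om_{\e,1}$ is convex in the directions $(1,1)$ and $(1,-1)$. After a rotation by $\frac\pi4$ it satisfies $(H2)$ and $(H3)$.

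If the points $x_j$ are symmetric with respect to $0$, then $u_{\e,1}$ is even in $x$, and $\Om_{\e,1}$ satisfies $(H1)$ and $(H3)$.

Finally, $u_{\e,0}$ is even and strictly concave in $y$ in $R_\e$, and $u_{\e,0}(x,0)=\frac12+\e^{3/2}p(x)$. So its critical points in $R_\e$ are the points $(x,0)$ with $p'(x)=0$. They all lie in $\Om_{\e,0}$, which is therefore smooth, and $k$ of them are maxima. After exchanging $x$ and $y$, the domain $\Om_{\e,0}$ satisfies $(H1)$ and $(H2)$.
\end{proof}

\end{document}
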